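\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\bf The equation of motion fixes the complex spectrum of the quantum damped harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The levels $(n+1/2)\hbar\Omega+i\hbar\lambda/4$ of the damped oscillator were derived for one Hamiltonian, and a change of operator ordering makes them real. We find all linear operators on the Schwartz space for which the unnormalized means of position and momentum obey the classical damped equations. They form an infinite-dimensional family. For underdamping, every one of them is similar to a normal operator with eigenvalues $c+(n+1/2)\hbar\Omega-i\hbar\lambda/4+i(-1)^n\kappa$, where $c$ and $\kappa$ are real. For critical damping and overdamping, none generates an evolution with a complete set of discrete levels. We also solve the problem for polynomial forces in any dimension.
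\end{abstract}
\maketitle

Dissipation is often modelled by giving up the Hermiticity of the Hamiltonian. The test case for this idea is the damped harmonic oscillator (DHO)
\begin{equation}
\ddot q+\lambda\dot q+\omega^2q=0,\qquad \lambda,\omega>0. \label{dho}
\end{equation}
Serhan {\it et al.} [1] associated with it the operator
\begin{equation}
H_S=\frac{p^2}{2m}+\frac12m\omega^2y^2+\frac{\lambda}{2}\,yp,\qquad [y,p]=i\hbar. \label{HS}
\end{equation}
For $\lambda<2\omega$, Ahmed, Kumar and Baishya [2] corrected the real levels reported in [1] to
\begin{equation}
(n+1/2)\hbar\Omega+\frac{i\hbar\lambda}{4},\qquad \Omega^2=\omega^2-\lambda^2/4, \label{old}
\end{equation}
and read the imaginary part as the quantum trace of friction. Answering a similar objection by Fern\'andez, the authors of [1] symmetrized $yp$ and recovered real levels [3]. The imaginary part may therefore look like an accident of ordering.

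The dynamics can decide this. Cordero-Soto, Suazo and Suslov [4] found that quadratic Hamiltonians of the type (\ref{HS}) make the unnormalized mean position obey an equation of the form (\ref{dho}). Graefe, H\"oning and Korsch [5] obtained damped motion for the normalized means of coherent states. These works start from a chosen Hamiltonian. The opposite strategy, solving the Ehrenfest equations for the generator, was developed by Bondar {\it et al.} [6], who treat friction by a Lindblad equation [7]. It is related to Wigner's question [8] of what the equations of motion determine.

Here we solve this inverse problem for non-Hermitian Hamiltonians, without assuming that they are quadratic, differential or even closable. The main result (Theorem 2) is that for $\lambda<2\omega$ {\it every} solution has the spectrum
\begin{equation}
E_n=c+(n+1/2)\hbar\Omega-\frac{i\hbar\lambda}{4}+i(-1)^n\kappa,\qquad n=0,1,2,\dots, \label{main}
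\end{equation}
for some real $c$ and $\kappa$. Formula (\ref{old}) is the complex conjugate of the case $c=\kappa=0$.

Let ${\cal S}$ be the Schwartz space, and let the scalar product of $L^2(\mathbb R)$ be antilinear in its first argument. We call a linear map $H:{\cal S}\to L^2$ {\it admissible} if, for all $\phi,\psi\in{\cal S}$,
\begin{align}
\frac i\hbar\big[\langle H\phi,y\psi\rangle-\langle y\phi,H\psi\rangle\big]&=\frac1m\langle\phi,p\psi\rangle,\nonumber\\
\frac i\hbar\big[\langle H\phi,p\psi\rangle-\langle p\phi,H\psi\rangle\big]&=-\langle\phi,(m\omega^2y+\lambda p)\psi\rangle. \label{ehr}
\end{align}
For $\phi=\psi$ the left sides are the rates of change of $\langle\psi,y\psi\rangle$ and $\langle\psi,p\psi\rangle$ under $i\hbar\dot\psi=H\psi$. By polarization, (\ref{ehr}) says exactly that these means obey (\ref{dho}), with momentum $m\dot q$, in every state. They are averages over an ensemble whose absorbed members contribute zero. We show at the end that no $H$ achieves the same for normalized means.

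One solution is known, essentially from [4]. Put $\tilde p=p+m\lambda y/2$, as in [2], and
\begin{equation}
H_0=\frac{p^2}{2m}+\frac12m\omega^2y^2+\frac\lambda2\,py
=\frac{\tilde p^2}{2m}+\frac12m\Omega^2y^2-\frac{i\hbar\lambda}{4}. \label{H0}
\end{equation}
The Hermitian part of $H_0$ contributes $p/m+\lambda y/2$ and $-m\omega^2y-\lambda p/2$ to the two lines of (\ref{ehr}). The imaginary constant adds $-\lambda y/2$ and $-\lambda p/2$. So $H_0$ is admissible. The same calculation shows that its adjoint $H_S$ describes (\ref{dho}) with $\lambda$ replaced by $-\lambda$.

Let $\sigma=|\Omega|$ if $\Omega\ne0$, and $\sigma=\omega$ otherwise. Define $a=(m\sigma y+i\tilde p)/\sqrt{2m\hbar\sigma}$ and $N=a^\dagger a$, with number states $|n\rangle\in{\cal S}$. Let ${\cal F}$ be their finite linear span and ${\cal D}$ the domain of $N$ with its graph norm. Let $\Pi_e,\Pi_o$ project onto even and odd states, and let $P=\Pi_e-\Pi_o$ be the parity. Then
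\begin{equation}
H_0=\hbar\mu(N+1/2)+\frac{\hbar\nu}{2}(a^2+a^{\dagger2})-\frac{i\hbar\lambda}{4}, \label{munu}
\end{equation}
where $(\mu,\nu)$ equals $(\sigma,0)$, $(\sigma/2,-\sigma/2)$ or $(0,-\sigma)$ for $\lambda<2\omega$, $\lambda=2\omega$ or $\lambda>2\omega$, respectively. The operator $H=H_0+i\hbar K$ is admissible if and only if
\begin{equation}
\langle K\phi,a\psi\rangle+\langle a^\dagger\phi,K\psi\rangle=0\qquad(\phi,\psi\in{\cal S}). \label{hom}
\end{equation}
The equation with $a$ and $a^\dagger$ interchanged follows from (\ref{hom}) by conjugation. For finite matrices, equations of this type were solved in [9].

To solve (\ref{hom}) we rescale the basis so that the form of $a$ becomes a shift. Put $v_n=\rho_n|n\rangle$, where, with $(x)_k=x(x+1)\cdots(x+k-1)$,
\begin{equation}
\rho_{2k}^2=\frac{(1/2)_k}{k!},\qquad \rho_{2k+1}^2=\frac{k!}{(3/2)_k}.
\end{equation}
Then $\rho_n\rho_{n+1}=(n+1)^{-1/2}$, and hence
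\begin{equation}
\langle v_j,av_k\rangle=\delta_{j+1,k}. \label{shift}
\end{equation}
Let $\ell^2_\alpha$ be the space of sequences with $\|x\|_\alpha^2=\sum(1+|n|)^{2\alpha}|x_n|^2<\infty$. By Stirling's formula, $\rho_n(n+1)^{1/4}$ lies between two positive constants. The expansion $\psi=\sum x_nv_n$ therefore identifies $L^2$ with $\ell^2_{-1/4}$ and ${\cal D}$ with $\ell^2_{3/4}$.

Write $Kv_k=\sum_jK_{jk}v_j$. By (\ref{shift}), equation (\ref{hom}) on ${\cal F}$ reads
\begin{equation}
K_{j+1,0}=0,\qquad K_{j+1,k+1}=-\overline{K_{kj}}\qquad(j,k\ge0). \label{rec}
\end{equation}
These relations determine the whole matrix from its first row $\chi_k=K_{0k}$. Set $\chi_l=0$ for $l<0$, and introduce the triangular Toeplitz matrices $(T_\chi)_{jk}=\chi_{k-j}$ and $(\tilde T_\chi)_{jk}=\overline{\chi_{j-k}}$. Substitution shows that the solution of (\ref{rec}) with first row $\chi$ is
\begin{equation}
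K_\chi=\Pi_eT_\chi-\tilde T_\chi\Pi_o. \label{K}
\end{equation}
It is real-linear in $\chi$. Since $K_{j+1,1}=-\overline{\chi_j}$, the condition $Kv_1\in L^2$ forces $\chi\in\ell^2_{-1/4}$.

This weak condition is also sufficient. We use the standard Sobolev product estimate for two-sided sequences,
\begin{equation}
\|f*g\|_\alpha\le C\|f\|_{3/4}\|g\|_\alpha,\qquad |\alpha|\le3/4. \label{sob}
\end{equation}
(For $\alpha=3/4$ it follows from Young's inequality, the inclusion $\ell^2_{3/4}\subset\ell^1$ and the subadditivity of $(1+|n|)^{3/4}$. Duality and interpolation give the other values.) Since $T_\chi$ and $\tilde T_\chi$ are truncated convolutions, we obtain two facts:
\begin{itemize}
\item[(i)] if $\chi\in\ell^2_{-1/4}$, then $K_\chi$ is bounded from ${\cal D}$ to $L^2$;
\item[(ii)] if $\xi\in\ell^2_{3/4}$, then $K_\xi$ is bounded on $L^2$ and on ${\cal D}$.
\end{itemize}
By (i) and density, $K_\chi$ satisfies (\ref{hom}) on all of ${\cal D}$. Finally, let $K$ be any solution on ${\cal S}$, with first row $\chi$. Then $\Delta=K-K_\chi$ is a solution that vanishes on ${\cal F}$. So $\langle a\phi,\Delta\psi\rangle=0$ for $\phi\in{\cal F}$ and $\psi\in{\cal S}$. As $a{\cal F}={\cal F}$, we get $\Delta=0$. This proves the classification.

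\medskip\noindent{\bf Theorem 1.} {\it For every value of the damping, the admissible operators are exactly
\begin{equation}
H=H_0+i\hbar K_\chi,\qquad \sum_{n\ge0}\frac{|\chi_n|^2}{\sqrt{n+1}}<\infty. \label{all}
\end{equation}
The sequence $\chi$ is unique, and $H$ extends to a bounded map ${\cal D}\to L^2$ that satisfies (\ref{ehr}) on ${\cal D}$.}
\medskip

Now let $\lambda<2\omega$. We remove all the $\chi_l$ with $l\ge1$ by two similarity transformations. Call $K_\xi$ {\it even} or {\it odd} if $\xi$ is supported on even or odd indices. By (\ref{K}), the even ones preserve parity and commute with each other, because triangular Toeplitz matrices of the same orientation commute. The odd ones annihilate even vectors and map odd vectors to even ones. Comparing matrix entries also gives
\begin{equation}
[N,K_\xi]=iK_{\xi'},\qquad \xi'_l=il\xi_l. \label{comm}
\end{equation}
For $\xi\in\ell^2_{3/4}$, facts (i) and (ii) make (\ref{comm}) an identity between bounded maps ${\cal D}\to L^2$. The operator identities below hold in the same sense.

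Up to an additive constant, $H/\hbar$ equals $A=\Omega N+iK_\chi$. Split
\[
K_\chi=K^0+K^e+K^o,\qquad K^0=\chi_0\Pi_e-\overline{\chi_0}\,\Pi_o,
\]
where $K^e$ contains the even $l\ge2$ and $K^o$ the odd $l$. Let $M=K_\xi$, with $\xi_l=i\chi_l/(\Omega l)$ for even $l\ge2$ and $\xi_l=0$ otherwise. Division by $l$ takes $\ell^2_{-1/4}$ into $\ell^2_{3/4}$, so $e^{\pm M}$ are bounded on $L^2$ and on ${\cal D}$. By (\ref{comm}), $\Omega[N,M]=-iK^e$, and this commutes with $M$. Integrating the derivative of $e^{-sM}Ne^{sM}$ over $0\le s\le1$ gives
\begin{equation}
A_1=e^{-M}Ae^{M}=\Omega N+iK^0+iB,\qquad B=e^{-M}K^oe^{M}.
\end{equation}

Since $M$ satisfies (\ref{hom}), the quantity $\langle e^{sM}\phi,ae^{sM}\psi\rangle$ does not depend on $s$ for $\phi,\psi\in{\cal D}$. By continuity this remains true when one of the two vectors is only in $L^2$, the ladder operator acting on the other. Therefore
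\[
\langle B\phi,a\psi\rangle+\langle a^\dagger\phi,B\psi\rangle
=\langle K^oe^M\phi,ae^M\psi\rangle+\langle a^\dagger e^M\phi,K^oe^M\psi\rangle=0.
\]
By Theorem 1, $B=K_\theta$ for some $\theta\in\ell^2_{-1/4}$. This operator is odd, because $B$ annihilates even vectors.

Next let $M_1=K_\zeta$, where $\zeta_l=0$ for even $l$ and
\begin{equation}
\zeta_l=-\frac{\theta_l}{2\,{\rm Re}\,\chi_0+i\Omega l}\qquad(l\ {\rm odd}).
\end{equation}
The denominator has modulus at least $\Omega l$, so $\zeta\in\ell^2_{3/4}$. The parity structure gives $M_1^2=M_1B=BM_1=M_1A_1M_1=0$ and $[K^0,M_1]=2({\rm Re}\,\chi_0)M_1$. Hence
\begin{equation}
e^{-M_1}A_1e^{M_1}=A_1+[A_1,M_1]
=\Omega N+iK^0+iK_{\theta+\Omega\zeta'+2({\rm Re}\,\chi_0)\zeta}=\Omega N+iK^0.
\end{equation}
With $G=e^Me^{M_1}$ and $c+i\kappa=i\hbar\chi_0$, we have found
\begin{equation}
G^{-1}HG=c+\hbar\Omega(N+1/2)-\frac{i\hbar\lambda}{4}+i\kappa P. \label{nf}
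\end{equation}
The right side is normal on ${\cal D}$, and $G^{\pm1}$ are bounded on both $L^2$ and ${\cal D}$. So $H$ is closed on ${\cal D}$, and ${\cal S}$ is a core. The group $e^{-itH/\hbar}$ is strongly continuous on $L^2$ and on ${\cal D}$, so (\ref{ehr}) can be integrated in time. We have proved the main result.

\medskip\noindent{\bf Theorem 2.} {\it Let $\lambda<2\omega$. Every admissible operator is closable. Its closure has domain ${\cal D}$ and is similar to the normal operator (\ref{nf}). Its spectrum consists of the simple eigenvalues (\ref{main}), and the eigenvectors $G|n\rangle$ form a Riesz basis. For every initial state in ${\cal D}$, the unnormalized mean position obeys (\ref{dho}) at all times. All real pairs $(c,\kappa)$ occur.}
\medskip

In particular ${\rm Im}(E_n+E_{n+1})=-\hbar\lambda/2$ for every $n$ and every admissible $H$.

Theorem 1 also measures how much non-Hermiticity is needed, in all damping regimes. A unit vector $\psi$ loses probability at the rate
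\[
g(\psi)=-\frac2\hbar\,{\rm Im}\langle\psi,H\psi\rangle=\frac\lambda2-2\,{\rm Re}\langle\psi,K_\chi\psi\rangle.
\]
Thus $g(|n\rangle)=\lambda/2-2(-1)^n{\rm Re}\,\chi_0$. For $n\ge1$, the $(0,n)$ entry of this Hermitian form in the number basis is $-\chi_n/\rho_n$. Recall that if a nonnegative form has a zero diagonal entry, the whole row vanishes. If $g\le\lambda/2$ on all unit vectors, then ${\rm Re}\,\chi_0=0$, and this remark applied to $\lambda/2-g$ gives $\chi_n=0$ for $n\ge1$. If instead $g\ge0$ and $g(|0\rangle)=0$, then ${\rm Re}\,\chi_0=\lambda/4$, and the remark applied to $g$ gives the same conclusion. This yields the following.

\medskip\noindent{\bf Corollary.} {\it Every admissible $H$ has $\sup g\ge\lambda/2$, with equality only for $H=H_0+c$. If $H$ has no gain $(g\ge0)$, then $\hbar|{\rm Re}\,\chi_0|=|\kappa|\le\hbar\lambda/4$. Up to a real constant, the only admissible operator with no gain and with $g(|0\rangle)=0$ is
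\begin{equation}
H=\frac{p^2}{2m}+\frac12m\omega^2y^2+\frac\lambda4(yp+py)-\frac{i\hbar\lambda}{2}\,\Pi_o. \label{stable}
\end{equation}}

For $\lambda<2\omega$, the operator (\ref{stable}) reproduces the DHO exactly and has a stable ground state, which neither $H_0$ nor $H_S$ has.

We turn to $\lambda\ge2\omega$. To $\psi=\sum x_nv_n$ we attach the function $f_\psi(w)=\sum_kx_{2k+1}w^k$, analytic in the unit disc. A beta integral gives
\begin{equation}
\|\Pi_o\psi\|^2=\frac1{2\pi}\int_{|w|<1}\frac{|f_\psi(w)|^2}{\sqrt{1-|w|^2}}\,d^2w,
\end{equation}
so the odd subspace becomes a weighted Bergman space ${\cal A}$. We have $a^2v_{2k+1}=2k\,v_{2k-1}$ and $a^{\dagger2}v_{2k+1}=(2k+3)v_{2k+3}$. Together with (\ref{munu}) and (\ref{K}), this gives $f_{H\psi}=\hbar Lf_\psi$, where
\begin{equation}
L=Q(w)\frac{d}{dw}+b(w),\quad Q=\nu+2\mu w+\nu w^2,\quad
b=\frac32(\mu+\nu w)-\frac{i\lambda}4-i\sum_k\overline{\chi_{2k}}\,w^k. \label{L}
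\end{equation}

Suppose that $H$ is closable, that its closure generates a strongly continuous semigroup $U(t)=e^{-itH/\hbar}$, and that the resolvent is compact. The relation $f_{H\psi}=\hbar Lf_\psi$ extends to the closure, because norm convergence in ${\cal A}$ implies locally uniform convergence. The flow $\dot\Phi_t=-iQ(\Phi_t)$, $\Phi_0(w)=w$, preserves the disc, since $Q(w)/w$ is real on $|w|=1$. Solving $\partial_tu=-iLu$ by characteristics, we get
\begin{equation}
f_{U(t)\psi}(w)=\exp\Big(-i\int_0^tb(\Phi_s(w))\,ds\Big)\,f_\psi(\Phi_t(w)). \label{flow}
\end{equation}
This holds first on the domain of the closure, and then for all $\psi$ by density. So $U(t)$ preserves the even subspace and induces a semigroup on the quotient ${\cal A}$. The resolvent of the induced semigroup is the quotient of the resolvent of $U(t)$, and is therefore compact.

Assume that $Lf=\epsilon f$ with $0\ne f\in{\cal A}$. Put $h=-\sigma^{-1}\arctan w$ if $\lambda>2\omega$, and $h=-2/[\sigma(1-w)]$ if $\lambda=2\omega$. In both cases $Qh'=1$, and ${\rm Re}\,h$ is bounded above in the disc. For every $s\ge0$ the function $e^{sh}f$ thus lies in ${\cal A}$ and is an eigenfunction of $L$ with eigenvalue $\epsilon+s$. By (\ref{flow}), the induced semigroup multiplies it by $e^{-i(\epsilon+s)t}$. Its compact resolvent then has uncountably many eigenvalues, which is impossible. So $L$ has no eigenfunction in ${\cal A}$, and $(H-E)^k\psi=0$ implies $f_\psi=0$. All eigenvectors and generalized eigenvectors of $H$ are therefore even, and they cannot be complete. With Theorem 2, this gives a sharp threshold.

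\medskip\noindent{\bf Theorem 3.} {\it Let $H$ be admissible. Then $H$ has a closure that generates a strongly continuous semigroup, has compact resolvent and has a complete system of generalized eigenvectors if and only if $\lambda<2\omega$.}
\medskip

We do not determine the spectrum of every admissible operator for $\lambda\ge2\omega$. An example shows that for $\lambda>2\omega$ it is no longer rigid. Take $\chi_2=-i\sigma\tau$ with $\tau>0$, and all other $\chi_l=0$. Then $K_\chi$ is bounded and preserves parity. The function
\[
f=(1+w^2)^{\tau/2-3/4}\exp(-\epsilon\sigma^{-1}\arctan w)
\]
solves $Lf=(\epsilon-i\lambda/4)f$, and it lies in ${\cal A}$ exactly when $|{\rm Im}\,\epsilon|<\sigma\tau$. The corresponding odd vector is in the domain of the closure, because the quadratic operator $H_0+i\hbar\lambda/4$ is essentially self-adjoint on ${\cal F}$. So the eigenvalues fill an open strip, whereas the inverted oscillator $H_0$ has none.

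Consider now $d$ degrees of freedom, with $z=(y_1,\dots,y_d,p_1,\dots,p_d)$ and $[z_j,z_k]=i\hbar J_{jk}$. Let $\dot z=X(z)$ be any real polynomial system. We identify polynomials with their Weyl-ordered operators. Admissibility now means that the left side of (\ref{ehr}), written for $z_j$, equals $\langle\phi,X_j\psi\rangle$. On arbitrary infinite matrices $Y$ in the number basis, define
\[
S_jY=\frac12(Yz_j+z_jY),\qquad D_jY=\frac i\hbar(Yz_j-z_jY).
\]
Only finite sums occur here, and
\[
[S_j,S_k]=[D_j,D_k]=0,\qquad [D_j,S_k]=J_{jk}.
\]
On polynomials, $S_j$ is multiplication by $z_j$ and $D_j=(J\nabla)_j$. Write the matrix of $H$ as $R-i\hbar\Gamma/2$, with $R$ and $\Gamma$ Hermitian. The Ehrenfest equations become
\begin{equation}
D_jR-S_j\Gamma=X_j. \label{DS}
\end{equation}
So if there are real polynomials $r,\gamma$ with
\begin{equation}
X=J\nabla r-\gamma z, \label{dec}
\end{equation}
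then $r-i\hbar\gamma/2$ is admissible. For $d=1$ such polynomials always exist. Indeed, the choice $\gamma(z)=-\int_0^1s\,({\rm div}X)(sz)\,ds$ makes $X+\gamma z$ divergence-free, and hence Hamiltonian.

Let $d\ge2$ and let $H$ be admissible. Eliminating $R$ from (\ref{DS}) gives
\[
F_{jk}:=D_kX_j-D_jX_k=(S_kD_j-S_jD_k+2J_{jk})\Gamma.
\]
In the cyclic sum the terms containing a $D$ cancel:
\begin{equation}
S_lF_{jk}+S_jF_{kl}+S_kF_{lj}=2(J_{jk}S_l+J_{kl}S_j+J_{lj}S_k)\Gamma. \label{cyc}
\end{equation}
Given $l$, choose for $(j,k)$ a canonical pair from another degree of freedom. Then (\ref{cyc}) shows that $S_l\Gamma$ is a real polynomial $Y_l$. From $z_kY_l=z_lY_k$ we get $Y_l=z_l\gamma$ with one real polynomial $\gamma$.

The matrix $\Gamma-\gamma$ now anticommutes with every $z_l$, so $(\Gamma-\gamma)P$ commutes with all ladder operators. Such a matrix is scalar: its vacuum column is killed by all annihilators, and the creators generate the other columns. Hence $\Gamma-\gamma$ is a real multiple of $P$.

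Next, $D_jR=X_j+z_j\gamma$, and the $D_j$ commute. The Poincar\'e lemma gives a real polynomial $r$ satisfying (\ref{dec}), and $R-r$ is scalar. If $X=0$, the same argument gives $\gamma=0$, so two admissible operators differ on the number states by $c+i\kappa P$. This equality extends to ${\cal S}$ as in Theorem 1. We arrive at the general statement.

\medskip\noindent{\bf Theorem 4.} {\it A real polynomial system has an admissible operator if and only if it has the form (\ref{dec}), which is always the case for $d=1$. The admissible operators are then exactly $r-i\hbar\gamma/2+i\hbar K_\chi$, with $\chi\in\ell^2_{-1/4}$, if $d=1$, and $r-i\hbar\gamma/2+c+i\kappa P$, with $c,\kappa$ real, if $d\ge2$.}
\medskip

For coupled oscillators $\dot y=p/m$, $\dot p=-mWy-\Lambda p$, the linear terms of (\ref{dec}) say that $X+\gamma(0)z$ is a linear Hamiltonian field. This means that $W$ is symmetric and $\Lambda=2\gamma(0){\bf 1}$. So anisotropic friction has no admissible Hamiltonian at all. If $\Lambda=\lambda{\bf 1}$ and $W-\lambda^2/4$ has positive eigenvalues $\Omega_j^2$, the levels are necessarily
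\begin{equation}
c+\sum_j(n_j+1/2)\hbar\Omega_j-\frac{i\hbar\lambda}{4}+i(-1)^{n_1+\dots+n_d}\kappa.
\end{equation}
The constant $\hbar\lambda/4$ does not grow with $d$, as it would for a sum of copies of (\ref{HS}).

It remains to justify the use of unnormalized means. Take $d=1$ and write $\langle Y\rangle=\langle\psi,Y\psi\rangle$. If the normalized means obeyed the DHO equations in all states, the quotient rule would give
\[
\langle D_jR-S_j\Gamma-X_j\rangle\,\|\psi\|^2=-\langle z_j\rangle\langle\Gamma\rangle.
\]
On the span of $|0\rangle,\dots,|n\rangle$ with $n\ge1$, the polynomial $\|\psi\|^2$ in the coefficients and their conjugates is irreducible, and it does not divide $\langle y\rangle$. It must divide $\langle\Gamma\rangle$, so $\Gamma$ is scalar. Then $D_jR=X_j$, and $[D_1,D_2]=0$ forces ${\rm div}X=-\lambda=0$, a contradiction.

The view expressed in [2], that non-Hermiticity marks dissipation, thus holds in a precise form. Once the means are required to follow (\ref{dho}), no ordering and no other change of the Hamiltonian can make all the underdamped levels real. The equation of motion fixes their spacing $\hbar\Omega$ and their mean imaginary part $-\hbar\lambda/4$. It leaves free only the zero of energy and the division of the loss between even and odd levels.

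\section*{References}
\begin{enumerate}
\item M. Serhan, M. Abusini, A. Al-Jamel, H. El-Nasser, and E. M. Rabei, J. Math. Phys. {\bf 59}, 082105 (2018).
\item Z. Ahmed, S. Kumar, and A. Baishya, arXiv:1902.04895 (2019).
\item M. Serhan, M. Abusini, A. Al-Jamel, H. El-Nasser, and E. M. Rabei, arXiv:1903.00352 (2019).
\item R. Cordero-Soto, E. Suazo, and S. K. Suslov, arXiv:0905.0507 (2009), Sec.~7; see also arXiv:0912.4900, Appendix A.
\item E.-M. Graefe, M. H\"oning, and H. J. Korsch, J. Phys. A: Math. Theor. {\bf 43}, 075306 (2010).
\item D. I. Bondar, R. Cabrera, R. R. Lompay, M. Yu. Ivanov, and H. A. Rabitz, Phys. Rev. Lett. {\bf 109}, 190403 (2012).
\item D. I. Bondar, R. Cabrera, A. Campos, S. Mukamel, and H. A. Rabitz, J. Phys. Chem. Lett. {\bf 7}, 1632 (2016).
\item E. P. Wigner, Phys. Rev. {\bf 77}, 711 (1950).
\item F. De Ter\'an and F. M. Dopico, Electron. J. Linear Algebra {\bf 22}, 448 (2011).
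\end{enumerate}
\end{document}
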